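\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\wt}{wt}
\newcommand{\hw}{\mathrm{hw}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Main}[Thm]{Main Theorem}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\begin{document}
\title{Geometric Multiplicities for Spherical Subgroups}
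\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berenstein and Li conjectured that the multiplicities in the coordinate algebra of any affine variety with a reductive group action are counted by tropical points of a positive variety with potential. We disprove this conjecture, and we determine exactly when such a count exists for restriction to a connected reductive spherical subgroup $H$ of a simply connected semisimple group $G$. For $G$ simple, it exists if and only if $\pi_1(H)$ is torsion-free. In that case we give a formula for the branching multiplicities as numbers of lattice points in a finite union of rational cones. In the other cases, which include $\SO_n\subset\SL_n$ and eight of the twelve exceptional symmetric pairs, no such formula exists in any number of variables.
\end{abstract}

\tableofcontents

\section{Introduction}

We pursue two aims:
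\begin{itemize}
\item To settle the conjecture of Berenstein and Li \cite[Conjecture 1.7]{BL} that all multiplicities in coordinate algebras of affine varieties are geometric.
\item To find all reductive spherical subgroups whose branching multiplicities have a polyhedral formula, and to write the formula down when it exists.
\end{itemize}
All groups are complex. For connected reductive groups $H\subset G$ and dominant weights $\lambda$ of $G$ and $\mu$ of $H$, put
\[
m_{G,H}(\lambda,\mu):=\dim\Hom_H(V^H_\mu,V_\lambda).
\]
Berenstein and Zelevinsky \cite{BZ} expressed these numbers as lattice point counts when $H$ is a Levi subgroup and when $H$ is the diagonal in $H\times H$. Building on geometric crystals \cite{BK}, Berenstein and Li \cite{BL} obtained both formulas by tropicalizing \emph{geometric multiplicities}. These are positive varieties with potential, fibered over a torus. To each such object $M$ they attach a module $\mathcal V(M)$, and they conjecture that every coordinate algebra arises in this way from a monoid $M$. One of their motivating problems is restriction to an arbitrary reductive subgroup. That problem is the decomposition of $\C[G]$ as a $G\times H$-module.

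We call a multiplicity function \emph{polyhedral} if it counts lattice points in the fibers of a finite union of closed rational polyhedral cones (Definition \ref{def:poly}). The union need not be convex, and its dimension is arbitrary. Recall that $H$ is \emph{spherical} if it has finitely many orbits on the flag variety of $G$. All symmetric subgroups are spherical.

\begin{Main}\label{main}
Let $G$ be simply connected and semisimple, and let $H\subset G$ be a connected reductive spherical subgroup. The following are equivalent:
\begin{itemize}
\item[(1)] $\C[G]\cong\mathcal V(M)$ as $G\times H$-modules for some positive geometric multiplicity $M$;
\item[(2)] the function $m_{G,H}$ is polyhedral;
\item[(3)] the image of $H$ in each simple factor of $G$ has torsion-free fundamental group.
\end{itemize}
For $G$ simple, these conditions fail exactly for the pairs
\begin{equation}\label{eq:bad}
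\begin{gathered}
(\SL_n,\SO_n),\ n\geqslant3;\qquad(\Spin_{p+q},\Spin_p\cdot\Spin_q),\ p,q\geqslant3;\\
(G_2,A_1A_1),\quad(F_4,C_3A_1),\quad(E_6,C_4),\quad(E_6,A_5A_1),\\
(E_7,A_7),\quad(E_7,D_6A_1),\quad(E_8,D_8),\quad(E_8,E_7A_1).
\end{gathered}
\end{equation}
\end{Main}

In particular the conjecture is false, already for the smooth variety $\SL_3$ acted on by $\SL_3\times\SO_3$. All the failures have a common source.

\begin{Thm}[Theorem \ref{thm:ray}]
For each pair in \eqref{eq:bad} there are weights $\lambda,\mu$ such that the numbers $m_{G,H}(N\lambda,N\mu)$, $N=1,2,3,\ldots$, form the sequence $0,2,1,3,2,4,\ldots$.
\end{Thm}

This sequence counts the invariants of the Klein four-group in the irreducible $\SO_3$-modules. Ehrhart reciprocity shows that it cannot count lattice points in the dilates of a finite union of rational polytopes.

On the positive side, everything reduces to \cite{BZ} and to seven kinds of \emph{basic} pairs, listed in Section \ref{sec:sph}. They obey a single formula. To a dominant weight $\mu$ of $H$ we attach a dominant weight $\nu$ of $G$ and a union $\cB^H(\mu)$ of Demazure crystals inside the crystal $\cB(\nu)$. Let $\Lambda$ be the lattice generated by the highest weights of $\C[G/H]$.

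\begin{Thm}[Theorem \ref{thm:rule}]
For a basic pair, $m_{G,H}(\lambda,\mu)$ is the number of $b\in\cB^H(\mu)$ such that $\lambda-\wt(b)\in\Lambda$ and $\varphi_i(b)\leqslant\langle\lambda,\alpha_i^\vee\rangle$ for all $i$.
\end{Thm}

\begin{Rmk}
Using reciprocity as an obstruction is an idea of R.~C.~King and of Kahle and Micha\l ek \cite{KM}, who applied it to single polytopes for Kronecker and plethysm coefficients. The sequence above occurs as a stretched Kronecker coefficient in \cite{BOR}. That example belongs to the pair $\SO_4\subset\SL_4$. Here we extend the obstruction to unions of cones, find it in every pair \eqref{eq:bad}, and prove that no other spherical pair fails.
\end{Rmk}

\begin{Rmk}
Several positive cases were known individually. Besides \cite{BZ} and the interlacing rule for $\Spin_n\subset\Spin_{n+1}$, there are the rules of Sundaram \cite{Su} and Schumann--Torres \cite{ST} for $\Sp_{2n}\subset\SL_{2n}$. Fei \cite{Fei} has recently studied a number of these pairs, including $F_4\subset E_6$ and $\Spin_9\subset F_4$, by means of Laurent phenomenon algebras. Our uniform formula rests on Brion's degeneration of $H$-orbit closures to unions of Schubert varieties \cite{Br1,Br2} and on the decomposition of Kostant--Kumar modules \cite{Ku,Jo,LLM}. Its shape recalls Kostant's branching law \cite{Ko}.
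\end{Rmk}

The theorem has definite limits. In the positive cases we realize $\C[G]$ as a module. We do not construct a monoid structure on $M$, and we do not claim that one convex cone suffices. Subgroups that are not spherical are not classified here.

Section \ref{sec:poly} translates geometric multiplicities into lattice point counts, and Section \ref{sec:sph} sorts the spherical subgroups into four classes. Section \ref{sec:obs} states the obstruction and Section \ref{sec:rule} states the branching formula. The last three sections give the proofs.

\section{Tropical Fibers and Polyhedral Functions}\label{sec:poly}

\subsection{Geometric multiplicities as lattice point counts}

Let $R$ be a connected reductive group with weight lattice $X^*$. We recall the part of \cite[Sections 2, 4, 5]{BL} that we need. There $R$ is written as a Langlands dual group.

In a chart, a positive geometric multiplicity $M$ consists of a torus $\mathbb G_m^d$, a potential $\Phi$ which is zero or a positive (that is, subtraction-free) rational function, and a positive rational map $\hw$ to the torus with cocharacter lattice $X^*$. Tropicalization replaces $+,\times,\div$ by $\min,+,-$, with $0^t=+\infty$. One sets
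\[
M^t_\lambda=\{\xi\in\Z^d\mid\Phi^t(\xi)\geqslant0,\ \hw^t(\xi)=\lambda\},\qquad
\mathcal V(M)=\bigoplus_{\lambda\text{ dominant}}\C[M^t_\lambda]\otimes V_\lambda .
\]
The auxiliary fibration allowed in \cite{BL} does not change $\mathcal V(M)$.

\begin{Def}\label{def:poly}
A function $m$ from the dominant weights of $R$ to $\Z_{\geqslant0}$ is \emph{polyhedral} if there are a finite union $C\subset\R^d$ of closed rational polyhedral cones and a homomorphism $p\colon\Z^d\to X^*$ such that
\[
m(\lambda)=\#\{\xi\in C\cap\Z^d\mid p(\xi)=\lambda\}\qquad\text{for all dominant }\lambda.
\]
\end{Def}

\begin{Lem}\label{lem:equiv}
An $R$-module with finite multiplicities is isomorphic to some $\mathcal V(M)$ if and only if its multiplicity function is polyhedral.
\end{Lem}
\begin{proof}
The function $\Phi^t$ and the components of $\hw^t$ are differences of minima of integral linear forms. So the graph of $\hw^t$ over $\{\Phi^t\geqslant0\}$ is a finite union of closed rational cones. Its lattice points over $\lambda$ correspond to the points of $M^t_\lambda$.

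Conversely, write $C=\bigcup_j\{\min_k\ell_{jk}\geqslant0\}$ with integral linear forms $\ell_{jk}$. Take $M=\mathbb G_m^d$, let $\hw$ be the homomorphism given by $p$, and put
\[
\Phi=\Big(\sum_j\Big(\sum_kx^{\ell_{jk}}\Big)^{-1}\Big)^{-1}.
\]
Then $\Phi^t=\max_j\min_k\ell_{jk}$, so $\{\Phi^t\geqslant0\}=C$.
\end{proof}

The multiplicity of $V_\lambda^*\otimes V_\mu^H$ in $\C[G]$ is $m_{G,H}(\lambda,\mu)$. Hence conditions (1) and (2) of Theorem \ref{main} are equivalent for every connected reductive $H$.

\subsection{Polyhedral pairs}

Call a pair $(G,H)$ of connected reductive groups \emph{polyhedral} if $m_{G,H}$ is polyhedral.

\begin{Lem}\label{lem:ops}
\begin{itemize}
\item[(a)] The pair $(G,L)$, for a Levi subgroup $L$, and the diagonal pair $(G\times G,G)$ are polyhedral.
\item[(b)] A product of polyhedral pairs is polyhedral.
\item[(c)] If $(G,K)$ and $(K,H)$ are polyhedral, then so is $(G,H)$.
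\item[(d)] Let $H=[H,H]Z$ with $Z$ a central torus of $G$. If $([G,G],[H,H])$ is polyhedral, then so is $(G,H)$.
\end{itemize}
\end{Lem}
\begin{proof}
Part (a) is \cite[Section 2]{BZ}. For (b), take the product of the cones. For (c), take their fiber product over the dominant cone of $K$. In (d), the multiplicity equals that of the derived pair if $\lambda$ and $\mu$ agree on $Z$, and is zero otherwise. This agreement is a linear condition.
\end{proof}

\section{Spherical Subgroups}\label{sec:sph}

Let $G$ be simple and simply connected, with simple roots $\alpha_i$ and fundamental weights $\omega_i$, $i\in I$, numbered as in Bourbaki. By the classifications of Cartan and Kr\"amer \cite{Kr}, a proper connected reductive spherical subgroup belongs, up to an automorphism of $G$, to one of four classes.

\medskip\noindent\textbf{Levi pairs.} Here $H$ is a Levi subgroup. This class contains the Hermitian symmetric pairs.

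\medskip\noindent\textbf{Basic pairs.} These are the pairs in the table. For each of them, $\C[G/H]$ is the multiplicity-free sum of the $V_\gamma^*$ with $\gamma$ dominant in $\Lambda:=\bigoplus_{i\in I_H}\Z\omega_i$; see \cite{Kr}.
\[
\begin{array}{llll}
G&H&I_H&\\ \hline
\SL_{2n}&\Sp_{2n}&2,4,\ldots,2n-2&n\geqslant2\\
\Spin_{n+1}&\Spin_n&1&n\geqslant4\\
\Sp_{2p+2q}&\Sp_{2p}\times\Sp_{2q}&2,4,\ldots,2p&1\leqslant p\leqslant q\\
E_6&F_4&1,6&\\
F_4&\Spin_9&4&\\
\Spin_7&G_2&3&\\
G_2&\SL_3&1&
\end{array}
\]
The first five are symmetric. Their Satake diagrams have no arrows, and $I_H$ is the set of white nodes. In the last two, $H$ is the stabilizer of a non-isotropic vector in the orthogonal module $V_{\omega_i}$, $I_H=\{i\}$, of dimension $8$ and $7$ respectively. We put $I_0=I\setminus I_H$. In all seven cases every node of $I_H$ is adjacent to a node of $I_0$.

\medskip\noindent\textbf{Composite pairs.} These are:
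\begin{itemize}
\item the derived groups of Levi subgroups $\SL_p\times\SL_q\subset\SL_{p+q}$ ($p\ne q$), $\SL_{2n+1}\subset\Spin_{4n+2}$ and $\Spin_{10}\subset E_6$;
\item $\Sp_{2n}$ and $\Sp_{2n}\cdot\mathbb G_m$, inside $\GL_{2n}\subset\SL_{2n+1}$;
\item $G_2\subset\Spin_7\subset\Spin_8$;
\item $\Spin_7\subset\Spin_8\subset\Spin_9$ and $\Spin_7\cdot\mathbb G_m\subset\Spin_8\cdot\mathbb G_m\subset\Spin_{10}$, with $\Spin_7$ twisted by triality.
\end{itemize}

\noindent\textbf{Obstructed pairs.} These are the symmetric pairs \eqref{eq:bad}.

\medskip
In the first three classes $[H,H]$ is simply connected, which means that $\pi_1(H)$ is torsion-free. In the last class $H$ is semisimple and $\pi_1(H)=\Z/2$; see for example \cite{Ad}.

\section{An Obstruction to Geometric Lifts}\label{sec:obs}

For $N\geqslant1$ put
\begin{equation}\label{eq:q}
q(N):=\frac{2N+1+3(-1)^N}{4}=\begin{cases}(N-1)/2,&N\text{ odd},\\ N/2+1,&N\text{ even}.\end{cases}
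\end{equation}

\begin{Pro}\label{pro:rec}
Let $m$ be a function on dominant weights. If $m(N\kappa)=q(N)$ for some dominant $\kappa$ and all $N\geqslant1$, then $m$ is not polyhedral.
\end{Pro}

\begin{Thm}\label{thm:ray}
For every obstructed pair $(G,H)$ there are dominant weights $\lambda$ and $\mu$ with $m_{G,H}(N\lambda,N\mu)=q(N)$ for all $N\geqslant1$.
\end{Thm}

\begin{Ex}
For $\SO_3\subset\SL_3$ one can take $\lambda=2\omega_1+2\omega_2$ and $\mu$ the highest weight of the adjoint module. By Elliott's rule \cite{El}, spin $N$ occurs in $V_{N\lambda}$ exactly $q(N)$ times.
\end{Ex}

\begin{Cor}\label{cor:false}
Let $(G,H)$ be obstructed.
\begin{itemize}
\item[(a)] The smooth affine $G\times H$-variety $G$ is a counterexample to \cite[Conjecture 1.7]{BL}.
\item[(b)] Let $U\subset G$ and $U_H\subset H$ be maximal unipotent subgroups. The branching algebra $\C[G]^{U\times U_H}$ has no flat degeneration, preserving its grading by pairs of weights, to the algebra of a saturated finitely generated semigroup.
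\end{itemize}
\end{Cor}

\begin{Rmk}
It matters that the cones are closed and the conditions homogeneous, as they are for all geometric multiplicities and in \cite{BZ}. Indeed $q(N)$ is the number of integers in the open interval $(0,N/2)$, plus $2$ when $N$ is even. So rules with strict or inhomogeneous conditions, such as Elliott's, are not excluded.
\end{Rmk}

\section{Combinatorial Expressions for Branching Multiplicities}\label{sec:rule}

Let $(G,H)$ be a basic pair. Fix $T\subset B\subset G$, with unipotent radical $U$ and Weyl group $W$. Put $X=G/B$ and $X_w=\overline{BwB/B}$. Let $\cL_\nu$ be the line bundle whose fiber at $B$ has weight $-\nu$, so that $H^0(X,\cL_\nu)=V_\nu^*$ for dominant $\nu$. Let $\cB_w(\nu)\subset\cB(\nu)$ be the Demazure crystal. We write $\varepsilon_i,\varphi_i$ for the string lengths, so that $\varphi_i-\varepsilon_i=\langle\wt,\alpha_i^\vee\rangle$.

\subsection{Lifts of weights}

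Fix a Borel subgroup $B_H$ of $H$. A Borel subgroup $B_1\supset B_H$ of $G$ defines a closed orbit $Y=H\cdot B_1\cong H/B_H$ in $X$. It also defines a restriction map from weights of $G$ to weights of $H$. A \emph{lift} of a dominant weight $\mu$ of $H$ is a pair $(Y,\nu)$ where $\nu$ is dominant and restricts to $\mu$. Then $H^0(Y,\cL_\nu)=(V^H_\mu)^*$. We always use the following lifts.
\begin{itemize}
\item If $H$ and $G$ have the same rank, the dominant chamber of $H$ is a union of chambers of $G$. Choose one that contains $\mu$, and let $B_1$ be the corresponding Borel subgroup. Then $\nu$ is the dominant $W$-conjugate of $\mu$.
\item Otherwise $H$ is the fixed group of a pinned automorphism, or $(G,H)=(\Spin_7,G_2)$. For a suitable $B_1$, each fundamental weight of $H$ is the restriction of a fundamental weight of $G$. Choose one for each, and extend linearly to define $\nu$.
\end{itemize}
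In both cases $\nu=\nu(\mu)$ is a continuous homogeneous piecewise linear function of $\mu$.

Let $W(Y)$ be the set of $w\in W$ such that $[X_w]$ occurs in the homology class $[Y]$. Define
\[
\cB^H(\mu):=\bigcup_{w\in W(Y)}\cB_w(\nu).
\]

\subsection{The formula}

\begin{Thm}\label{thm:rule}
Let $(G,H)$ be a basic pair. The subset $\cB^H(\mu)\subset\cB(\nu(\mu))$ does not depend on the choice of $Y$, and
\[
m_{G,H}(\lambda,\mu)=\#\big\{b\in\cB^H(\mu)\ \big|\ \lambda-\wt(b)\in\Lambda,\ \ \varphi_i(b)\leqslant\langle\lambda,\alpha_i^\vee\rangle\text{ for all }i\in I\big\}.
\]
\end{Thm}

\begin{Cor}\label{cor:basic}
Every basic pair is polyhedral.
\end{Cor}

\begin{Ex}
Let $G=\Sp_4$ and $H=\SL_2\times\SL_2$. In the standard coordinates $\Lambda=\Z(1,1)$. Take $V^H_\mu=\C^2\otimes\C^2$, so that $\nu=\omega_2$. The set $\cB^H(\mu)$ consists of the elements of weights $(1,1)$, $(1,-1)$, $(0,0)$, $(-1,1)$. Their values of $(\varphi_1,\varphi_2)$ are $(0,1)$, $(2,0)$, $(1,0)$, $(0,1)$. The first contributes for $\lambda=(k,k)$ with $k\geqslant1$, and the second for $\lambda=(k+2,k)$ with $k\geqslant0$. The other two never contribute.
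\end{Ex}

\section{Proofs of Results in Section \ref{sec:obs}}

\begin{proof}[Proof of Proposition \ref{pro:rec}]
Suppose that $m$ is given by $C$ and $p$, and put $\Pi=C\cap p^{-1}(\kappa)\subset\R^d$. This is a finite union of closed rational polyhedra, and $\#(N\Pi\cap\Z^d)=q(N)$ for $N\geqslant1$. It is bounded, since otherwise some dilate would contain infinitely many lattice points.

Triangulate $\Pi$ by rational simplices $\sigma$. Then $q$ is the sum of the Ehrhart quasi-polynomials of their relative interiors. By Ehrhart--Macdonald reciprocity \cite[Chapter 4]{BR}, the term for $\sigma$ takes the value $(-1)^{\dim\sigma}\#(\sigma\cap\Z^d)$ at $N=-1$, where $\sigma$ is the closed simplex. Since $\sigma\subset\Pi$ and $q(1)=0$, all these values vanish. But the quasi-polynomial \eqref{eq:q} equals $-1$ at $N=-1$.
\end{proof}

We prove Theorem \ref{thm:ray} for five small pairs, and then reduce all the others to them. Recall that the fixed group of an involution of a simply connected semisimple group is connected.

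\begin{Lem}\label{lem:five}
Theorem \ref{thm:ray} holds when $G$ has type $A_2$, $A_3$, $B_3$, $D_4$ or $G_2$ and $H=G^\theta$, where $\theta$ inverts a maximal torus $T$.
\end{Lem}
\begin{proof}
In these cases $\mathfrak h$ is a sum of copies of $\mathfrak{sl}_2$. Fix one of them, $\mathfrak s$, and let $\mu$ be its positive root. Let $F=T^\theta$ be the group of elements of $T$ of order at most $2$.

The vectors $e_\alpha+\theta e_\alpha$, $\alpha>0$, form a basis of $\mathfrak h$, and $F$ acts on them by the characters $\alpha|_F$. In the five types no root is divisible by $2$ in the weight lattice. Hence $F$ has no nonzero fixed vector in $\mathfrak h$. Its image in $\mathrm{Aut}(\mathfrak s)=\SO_3$ is an elementary abelian $2$-group without fixed vectors, so it is a Klein four-group. The module $V^H_{N\mu}$ is the $\SO_3$-module of dimension $2N+1$, on which each involution has trace $(-1)^N$. Therefore
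\[
\dim\big((V^H_{N\mu})^*\big)^F=q(N).
\]

If $B\supset T$ is a Borel subgroup, the $H$-orbit of $B$ in $G/B$ is open and isomorphic to $H/F$. It is affine, so its complement is a divisor $D$, and
\[
\C[H/F]=\bigcup_{k\geqslant0}H^0(G/B,\mathcal O(kD)).
\]
The identifications are $H$-equivariant because $H$ is semisimple. By the Borel--Weil theorem there is a dominant weight $\gamma$ with $H^0(G/B,\mathcal O(kD))\cong V_{k\gamma}$ for all $k\geqslant0$.

Let $A_N\subset\C[H/F]$ be the space of highest weight vectors of weight $N\mu$. It has dimension $q(N)$. The algebra $\bigoplus_NA_N$ is the algebra of $F$-invariants in $\bigoplus_N(V^H_{N\mu})^*$, so it is finitely generated. Choose $k$ such that a finite set of homogeneous generators of positive degree lies in $H^0(\mathcal O(kD))$. Then $A_N\subset H^0(\mathcal O(NkD))$ for all $N\geqslant1$. So $\lambda=k\gamma$ works.
\end{proof}

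\begin{Lem}\label{lem:descent}
Let $G$ be simply connected, $H=G^\theta$, and let $\eta$ be a cocharacter of $H$. Put $L=Z_G(\eta)$. Let $G'$ be a $\theta$-stable simple factor of $[L,L]$, and put $H'=(G')^\theta$. If the conclusion of Theorem \ref{thm:ray} holds for $(G',H')$, then it holds for $(G,H)$.
\end{Lem}
\begin{proof}
Choose Borel subgroups of $G$ and $H$ for which $\eta$ is dominant. Let $\lambda',\mu'$ be the given weights for $(G',H')$. Choose a dominant weight $\lambda$ of $G$ which restricts to $\lambda'$ on $G'$ and to zero on the other simple factors of $[L,L]$.

Let $E_N\subset V_{N\lambda}$ be the eigenspace of $\eta$ with the largest eigenvalue. It is an irreducible $L$-module, isomorphic to $V_{N\lambda'}$ as a $G'$-module. Write $H\cap L=H'Z$, where $Z$ is a connected group centralizing $G'$. Then $Z$ acts on $E_N$ by $\chi^N$ for a fixed character $\chi$. The positive root vectors of $H$ that do not lie in $L$ annihilate $E_N$. So the $H'$-highest vectors in $E_N$ are exactly the $H$-highest vectors in $E_N$.

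For $N=2,3$ we have $q(N)>0$. Hence there is a dominant weight $\mu_N$ of $H$ which restricts to $N\mu'$ on $H'$ and to $\chi^N$ on $Z$. Put $\mu=\mu_3-\mu_2$. It restricts to $\mu'$ and $\chi$, and it is dominant because $2\mu=\mu_2$. We have $\langle\mu,\eta\rangle=\langle\lambda,\eta\rangle$, so every vector of weight $N\mu$ in $V_{N\lambda}$ lies in $E_N$. Thus
\[
m_{G,H}(N\lambda,N\mu)=m_{G',H'}(N\lambda',N\mu')=q(N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ray}]
Let $\beta_j$ be the simple roots of $H$. Since $\pi_1(H)=\Z/2$, there is a nonempty set $J$ of nodes such that $\zeta=\frac12\sum_{j\in J}\beta_j^\vee$ is a cocharacter of $H$.

No two nodes of $J$ are adjacent. Indeed, a connected Dynkin diagram with at least two nodes has an end node $j$, with neighbor $k$, such that $\langle\beta_j,\beta_k^\vee\rangle$ is odd. If a component of $J$ were such a diagram, then $\langle\beta_j,\zeta\rangle$ would not be an integer.

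Take a dominant cocharacter $\eta$ of $H$ vanishing on $\beta_j$ exactly for $j\in J$, and put $L=Z_G(\eta)$. The derived group of $H\cap L$ is of type $A_1\times\cdots\times A_1$. It is not simply connected, because $\zeta$ is one of its cocharacters. It is also the derived group of $[L,L]^\theta$.

The group $[L,L]$ is simply connected, so $([L,L],[L,L]^\theta)$ is a direct product of pairs of three kinds: $(G',G')$, $(G'\times G',G')$, and symmetric pairs $(G',H')$ with $G'$ simple. For one factor, necessarily of the third kind, $[H',H']$ is not simply connected. This factor is in the list \eqref{eq:bad}, and $\mathfrak h'$ is a sum of copies of $\mathfrak{sl}_2$. By inspection it is one of
\[
(\SL_3,\SO_3),\quad(\SL_4,\SO_4),\quad(\Spin_7,\Spin_3\cdot\Spin_4),\quad(\Spin_8,\Spin_4\cdot\Spin_4),\quad(G_2,A_1A_1).
\]
These are the five pairs of Lemma \ref{lem:five}, and Lemma \ref{lem:descent} completes the proof.
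\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:false}]
By Theorem \ref{thm:ray} and Proposition \ref{pro:rec}, $m_{G,H}$ is not polyhedral. Part (a) follows from Lemma \ref{lem:equiv}. A degeneration as in (b) would express $m_{G,H}$ by the lattice points of a single rational cone.
\end{proof}

\section{Proofs of Results in Section \ref{sec:rule}}

Throughout this section $(G,H)$ is a basic pair. For $J\subset I$, let $L_J$, $P_J\supset B$ and $P_J^-$ be the standard Levi subgroup and the two opposite parabolic subgroups. Let $W_J$ be the Weyl group of $L_J$ and $n_J$ its number of positive roots. Put $P=P_{I_0}$ and $L=L_{I_0}$.

The plan is to contract $H$ to $[P,P]$. This turns the closed orbit $Y$ into a union of Schubert varieties, and we show that no multiplicity changes in the limit.

\subsection{Contraction of the subgroup}

\begin{Lem}\label{lem:contract}
After conjugating $H$, there is a cocharacter $\eta$ of $T$ such that $\mathfrak h_t:=\Ad(\eta(t))\mathfrak h$ tends to $\mathfrak h_\infty:=[\mathfrak p,\mathfrak p]$ as $t\to\infty$. For every finite-dimensional $G$-module $E$, the subspace $E^{\mathfrak h_t}$ tends to $E^{\mathfrak h_\infty}$.
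\end{Lem}
\begin{proof}
In the symmetric cases, arrange that $T$ and $B$ define the Satake diagram of $\theta$. This diagram has no arrows, so $\theta$ acts trivially on $[\mathfrak l,\mathfrak l]$ and by $-1$ on the center of $\mathfrak l$. Moreover $\theta(P_J)=P_J^-$ for all $J\supset I_0$. With $\mathfrak u_P$ the nilradical of $\mathfrak p$, we have
\begin{equation}\label{eq:h}
\mathfrak h=[\mathfrak l,\mathfrak l]\oplus\{x+\theta x\mid x\in\mathfrak u_P\}.
\end{equation}
Any dominant cocharacter with centralizer $L$ then works.

In the two other cases, take $H$ to be the stabilizer of $v_++v_-$, the sum of a highest and a lowest vector of $V_{\omega_i}$. Take $\eta$ regular and dominant. The limit of $\mathfrak h_t$ annihilates $v_+$, so it lies in $[\mathfrak p,\mathfrak p]$. The dimensions agree: they are $14$ for $\Spin_7$ and $8$ for $G_2$.

Finally, $V_\gamma^{\mathfrak h}$ and $V_\gamma^{\mathfrak h_\infty}$ both have dimension $1$ if $\gamma\in\Lambda$, and $0$ otherwise. The limit of $E^{\mathfrak h_t}$ is contained in $E^{\mathfrak h_\infty}$ and has the same dimension.
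\end{proof}

For a $B$-module $E$, write $E^U_\gamma$ for the space of $U$-invariant vectors of weight $\gamma$. Since $\mathfrak h_\infty$ contains $\mathfrak u$ and the coroots $\alpha_i^\vee$ with $i\in I_0$, we have
\begin{equation}\label{eq:inv}
E^{\mathfrak h_\infty}\subset\bigoplus_{\gamma\in\Lambda}E^U_\gamma
\end{equation}
whenever $E$ is a $P$-module. Equality holds if $E$ is a $G$-module.

\subsection{Degeneration of a closed orbit}

\begin{Lem}\label{lem:conn}
The group $H\cap B'$ is connected for every Borel subgroup $B'$ of $G$.
\end{Lem}
\begin{proof}
First let $H=G^\theta$. The group $B'\cap\theta(B')$ contains a $\theta$-stable maximal torus $T'$ of $G$, and $H\cap B'$ is the semidirect product of $(T')^\theta$ with a unipotent group. So it suffices to show that $(T')^\theta$ is connected. Up to $H$-conjugacy, $T'$ is obtained from a maximally compact torus by Cayley transforms in strongly orthogonal noncompact imaginary roots \cite[Chapter VI]{Kn}.

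If $\theta$ is a pinned automorphism, there are no noncompact imaginary roots. Then $\theta$ permutes the simple coroots, which form a basis of the cocharacter lattice, so $(T')^\theta$ is connected.

In the remaining symmetric cases $\theta$ is inner and all noncompact roots are short. It acts on $T'$ as a product of reflections in strongly orthogonal short roots. In type $C$ these roots have disjoint supports. So $(T')^\theta$ is defined by equations $t_i=t_j^{\pm1}$ on disjoint pairs of coordinates, and is connected. In types $B_n$ and $F_4$, no two short roots are strongly orthogonal. So $(T')^\theta$ is either $T'$ or the kernel of a short root. That kernel is connected because a short root is primitive in the weight lattice.

In the two non-symmetric cases, $H\cap B'$ is conjugate to the stabilizer in $B$ of a vector $v\in V_{\omega_i}$. After conjugating by $B$, this stabilizer is the semidirect product of a unipotent group with the stabilizer of $v$ in $T$. The latter is the common kernel of some weights of $V_{\omega_i}$. Any two independent weights of the $7$-dimensional $G_2$-module form a basis of the weight lattice. So do any three independent weights of the spin module of $\Spin_7$. Hence every set of weights of $V_{\omega_i}$ generates a saturated sublattice, and its common kernel is connected.
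\end{proof}

\begin{Lem}\label{lem:mf}
For a closed $H$-orbit $Y\subset X$ we have $[Y]=\sum_{w\in W(Y)}[X_w]$.
\end{Lem}
\begin{proof}
We follow the description of these coefficients in \cite{Br1}. Let $\pi_i\colon X\to G/P_{\{i\}}$ be the projection. The coefficient of $[X_w]$ is found by applying the operators $\pi_i^*\pi_{i*}$ along a reduced word for $w^{-1}w_0$, and then reading off the coefficient of $[X]$.

Such an operator sends the class of an orbit closure $Y'$ either to zero or to $d\,[\pi_i^{-1}\pi_iY']$. Here $d$ is the degree of $Y'\to\pi_iY'$, and $\pi_i^{-1}\pi_iY'$ is again an orbit closure. It suffices to show that $d=1$.

Let $z$ be a general point of $\pi_iY'$. Its stabilizer $H_z$ acts on the fiber $\mathbb P^1$ with finitely many orbits, one of which has exactly $d$ points. If $d>1$, the image of $H_z$ in $\mathrm{PGL}_2$ is the normalizer of a maximal torus. Then the stabilizer in $H$ of a general point of the fiber maps onto $\Z/2$. This contradicts Lemma \ref{lem:conn}.
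\end{proof}

Let $(Y,\nu)$ be a lift of $\mu$. Put $S=\bigcup_{w\in W(Y)}X_w$ with its reduced structure, and let $\widetilde S=G\times^BS\subset X\times X$. We use two known results.

\medskip\noindent\textbf{Brion's theorem} \cite[Theorem 1]{Br2}. If all Schubert coefficients of a subvariety $Y\subset X$ are $0$ or $1$, then $Y$ has a flat degeneration in $X$ to a reduced union of Schubert varieties. For dominant $\nu$, the map $H^0(X,\cL_\nu)\to H^0(Y,\cL_\nu)$ is onto, and $H^k(Y,\cL_\nu)=0$ for $k>0$.

\medskip\noindent\textbf{Consequences of Frobenius splitting} \cite[Sections 1.4, 1.6, 2.2, 2.3]{BrK}. Let $S$ be any reduced union of Schubert varieties, and let $\gamma,\nu$ be dominant. Then $\cL_\nu$ on $S$ and $\cL_\gamma\boxtimes\cL_\nu$ on $\widetilde S$ have no higher cohomology. Their sections extend to $X$ and to $X\times X$ respectively. Scheme-theoretic intersections of such unions are reduced.

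\begin{Lem}\label{lem:limit}
Let $K_Y,K_S\subset V_\nu^*$ be the spaces of sections vanishing on $Y$ and on $S$. Then $\eta(t)K_Y$ tends to $K_S$ as $t\to\infty$.
\end{Lem}
\begin{proof}
The flat limit of $\eta(t)Y$ is stable under $[P,P]$, hence under $U$. So its irreducible components are Schubert varieties. Its class is $[Y]$, so its support contains $S$. It follows that $\lim\eta(t)K_Y\subset K_S$.

By Lemma \ref{lem:mf}, Brion's theorem applies to $Y$, and the reduced union it provides must be $S$. So $\cL_\nu$ has the same Euler characteristic on $Y$ and on $S$. The vanishing and surjectivity statements now give $\dim K_Y=\dim K_S$.
\end{proof}

\subsection{Only dominant weights contribute}

\begin{Lem}\label{lem:vanish}
If $\gamma\in\Lambda$ is not dominant, then $H^0(\widetilde S,\cL_\gamma\boxtimes\cL_\nu)=0$.
\end{Lem}
\begin{proof}
The scheme $\widetilde S$ is reduced. Its components are the $G\times^BX_w$ with $w\in W(Y)$, and the fibers of the second projection on such a component are translates of $X_{w^{-1}}$. So it suffices to prove that $H^0(X_{w^{-1}},\cL_\gamma)=0$ for $w\in W(Y)$.

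Choose $i\in I_H$ with $\langle\gamma,\alpha_i^\vee\rangle<0$, and put $J=I_0\cup\{i\}$. Write $w=uv$, with $u\in W_J$ and $v$ minimal in $W_Jw$. We claim that
\begin{equation}\label{eq:len}
\ell(u)>n_{I_0}.
\end{equation}

Assume the claim, and let $B_J=B\cap L_J$. The fibers of $L_J/B_J\to L_J/(P\cap L_J)$ have dimension $n_{I_0}$. So the Schubert variety $X_{u^{-1}}\subset L_J/B_J$ has an image of positive dimension. The restriction of $\cL_\gamma^{-1}$ to $L_J/B_J$ is the pullback of an ample bundle on the base. Hence $\cL_\gamma$ has no nonzero section on $X_{u^{-1}}$. Translates of $X_{u^{-1}}$ cover a dense subset of $X_{w^{-1}}$, so the lemma follows.

It remains to prove \eqref{eq:len}. For the non-symmetric pairs we have $J=I$ and $\ell(u)=\dim Y$. The inequality then reads $6>3$ for $\Spin_7$ and $3>1$ for $G_2$.

Now let the pair be symmetric, and put $H_J=(H\cap L_J)^\circ$. Since $w\in W(Y)$, the set $Y\cap gB^-wB/B$ is finite and nonempty for general $g\in G$. This property is unchanged when $g$ is multiplied on the left by an element of $H$. Since $HP_J^-$ is dense in $G$, the property holds for general $g\in P_J^-$.

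Consider the orbit $O=P_J^-vB/B$. By minimality of $v$, there is a $P_J^-$-equivariant map $\phi\colon O\to L_J/B_J$. The cell $B^-wB/B$ is the preimage under $\phi$ of an opposite Schubert cell of codimension $\ell(u)$. Apply Kleiman's transversality theorem to the restrictions of $\phi$ to the irreducible components of $Y\cap O$. It shows that one of these components has dimension $\ell(u)$. That component is stable under $H_J$. All stabilizers in $H_J$ of points of $X$ are solvable, so $\ell(u)$ is at least the number $n(H_J)$ of positive roots of $H_J$.

By \eqref{eq:h}, $\dim H_J=|I_0|+2n_{I_0}+d$, where $d=n_J-n_{I_0}$. The group $H_J$ lies in $[L_J,L_J]$, so its rank is at most $|I_0|+1$. Therefore
\[
2n(H_J)\geqslant2n_{I_0}+d-1.
\]
Finally $d\geqslant2$, because $i$ is adjacent to a node of $I_0$. This proves \eqref{eq:len}.
\end{proof}

\begin{Lem}\label{lem:KK}
For dominant $\gamma$ and $\lambda$, the dimension of $\big(V_\lambda\otimes H^0(\widetilde S,\cL_\gamma\boxtimes\cL_\nu)\big)^G$ is the number of $b\in\bigcup_{w\in W(Y)}\cB_w(\nu)$ such that $\gamma+\wt(b)=\lambda$ and $\varepsilon_i(b)\leqslant\langle\gamma,\alpha_i^\vee\rangle$ for all $i$.
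\end{Lem}
\begin{proof}
We prove the corresponding statement for every union of Schubert varieties. For a single $X_w$, the dual of the space of sections is the Kostant--Kumar module $U(\mathfrak g)(v_\gamma\otimes v_{w\nu})$, by \cite{Ku}. The statement is then the decomposition rule of \cite{Jo,LLM}; see also \cite{KRV}.

For a union we argue by induction on the number of Schubert cells. The left side satisfies inclusion--exclusion, by the Mayer--Vietoris sequence and the consequences of Frobenius splitting recalled above. So does the right side, because $\cB_w(\nu)\cap\cB_{w'}(\nu)$ is the union of the $\cB_u(\nu)$ with $u\leqslant w$ and $u\leqslant w'$. This last fact is clear in the path model, where $\cB_w(\nu)$ consists of the paths with initial direction at most $w$.
\end{proof}

\subsection{The formula and its geometric lift}

\begin{proof}[Proof of Theorem \ref{thm:rule}]
The annihilator of $K_Y$ is a copy of $V^H_\mu$ in $V_\nu$. The annihilator of $K_S$ is the sum of the Demazure modules $V_w(\nu)$, $w\in W(Y)$. By \cite{Ka}, this sum is spanned by the global basis elements indexed by $\cB^H(\mu)$.

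A choice of $Y$ arises only when the ranks are equal. In that case the copy of $V^H_\mu$ is generated by the extremal vector of weight $\mu$, whichever $Y$ is chosen. By Lemma \ref{lem:limit} its limit determines $\cB^H(\mu)$. This proves the first assertion.

Put
\[
E=V_\lambda\otimes V_\nu^*,\qquad F_t=V_\lambda\otimes\eta(t)K_Y,\qquad F_\infty=V_\lambda\otimes K_S,
\]
and write $m=m_{G,H}(\lambda,\mu)$. For $t\in\C^\times$ we have $\dim(E/F_t)^{\mathfrak h_t}=m$. By complete reducibility, the map $E^{\mathfrak h_t}\to E/F_t$ has rank $m$.

By Lemmas \ref{lem:contract} and \ref{lem:limit}, the spaces $\mathfrak h_t$, $F_t$ and $E^{\mathfrak h_t}$ tend to $\mathfrak h_\infty$, $F_\infty$ and $E^{\mathfrak h_\infty}$. In the limit, ranks can only drop and kernels can only grow. The subspace $F_\infty$ is stable under $B$ and under $\mathfrak h_\infty$, hence under $P$. Using \eqref{eq:inv}, we obtain
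\begin{equation}\label{eq:squeeze}
\sum_{\gamma\in\Lambda}\operatorname{rank}\big(E^U_\gamma\to(E/F_\infty)^U_\gamma\big)\ \leqslant\ m\ \leqslant\ \sum_{\gamma\in\Lambda}\dim(E/F_\infty)^U_\gamma .
\end{equation}

Now $E/F_\infty=V_\lambda\otimes H^0(S,\cL_\nu)$. By Frobenius reciprocity, the map $E^U_\gamma\to(E/F_\infty)^U_\gamma$ is the restriction map
\[
\big(V_\lambda\otimes H^0(X\times X,\cL_\gamma\boxtimes\cL_\nu)\big)^G\longrightarrow\big(V_\lambda\otimes H^0(\widetilde S,\cL_\gamma\boxtimes\cL_\nu)\big)^G .
\]
For dominant $\gamma$ it is onto, because sections on $\widetilde S$ extend. For non-dominant $\gamma\in\Lambda$ its target is zero, by Lemma \ref{lem:vanish}. So both inequalities in \eqref{eq:squeeze} are equalities.

By Lemma \ref{lem:KK}, $m$ is therefore the number of $b\in\cB^H(\mu)$ such that $\gamma:=\lambda-\wt(b)$ lies in $\Lambda$ and $\varepsilon_i(b)\leqslant\langle\gamma,\alpha_i^\vee\rangle$ for all $i$. These inequalities already force $\gamma$ to be dominant. They are equivalent to $\varphi_i(b)\leqslant\langle\lambda,\alpha_i^\vee\rangle$.
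\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:basic}]
We use string parametrizations \cite{Li,BZ}. For a reduced word $\mathbf i$ of $w_0$, the elements of $\cB(\nu)$ correspond to the integer vectors $\mathbf t$ satisfying finitely many weak linear inequalities, homogeneous in $(\mathbf t,\nu)$. The weight is a linear function of $(\mathbf t,\nu)$. The transition maps between reduced words are continuous, homogeneous and piecewise linear, with integer coefficients.

The number $\varepsilon_i(b)$ is the first coordinate of $b$ for a word beginning with $i$. We have $b\in\cB_w(\nu)$ if and only if all coordinates after the first $\ell(w)$ vanish, for a word beginning with a reduced word of $w$.

Fix $\mathbf i$. For each of the finitely many orbits $Y$, consider the triples $(\mathbf t,\lambda,\mu)$ such that $(Y,\nu(\mu))$ is one of our lifts of $\mu$, and $\mathbf t$ parametrizes an element counted in Theorem \ref{thm:rule}. The condition $\lambda-\wt(b)\in\Lambda$ says that $\langle\lambda-\wt(b),\alpha_i^\vee\rangle=0$ for $i\in I_0$. So all the conditions are finite conjunctions and disjunctions of weak inequalities between continuous homogeneous rational piecewise linear functions. They define the lattice points of a finite union $C_Y$ of closed rational cones.

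If $\mu$ has lifts for two orbits $Y$ and $Y'$, then $C_Y$ and $C_{Y'}$ have the same lattice points over $(\lambda,\mu)$, by the first assertion of Theorem \ref{thm:rule}. Hence $\bigcup_YC_Y$ has exactly $m_{G,H}(\lambda,\mu)$ lattice points over $(\lambda,\mu)$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (1) and (2) are equivalent by Lemma \ref{lem:equiv}.

First let $G$ be simple. The case $H=G$ is trivial. Levi pairs are polyhedral by Lemma \ref{lem:ops}(a), and basic pairs by Corollary \ref{cor:basic}. Composite pairs are then polyhedral by Lemma \ref{lem:ops}(c) and (d), applied along the chains given in Section \ref{sec:sph}. Obstructed pairs are not polyhedral, by Theorem \ref{thm:ray} and Proposition \ref{pro:rec}. These are exactly the pairs for which $\pi_1(H)$ has torsion.

In general, write $G=\prod_kG_k$ with $G_k$ simple. The image $H_k$ of $H$ in $G_k$ is spherical.

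Suppose that some $\pi_1(H_k)$ has torsion. Pull back to $G$ and $H$ the weights given by Theorem \ref{thm:ray} for $(G_k,H_k)$. The multiplicities along this ray are again $q(N)$, so (2) fails.

Suppose that every $\pi_1(H_k)$ is torsion-free, and put $\widetilde H=\prod_kH_k$. The pair $(G,\widetilde H)$ is polyhedral by Lemma \ref{lem:ops}(b). The group $[\widetilde H,\widetilde H]$ is a product of simply connected simple groups. Each of them is the image of exactly one simple factor of $[H,H]$ under an isogeny, which must be an isomorphism. So $[H,H]\subset[\widetilde H,\widetilde H]$ is a product of diagonal embeddings, and this pair is polyhedral by Lemma \ref{lem:ops}(a)--(c). The connected center of $H$ is central in $\widetilde H$. Hence $(\widetilde H,H)$ is polyhedral by (d), and $(G,H)$ is polyhedral by (c).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ad} J. Adams, \emph{Nonlinear covers of real groups}, Int. Math. Res. Not. 2004, no. 75, 4031--4047.
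\bibitem{BR} M. Beck, S. Robins, \emph{Computing the Continuous Discretely}, Springer, 2007.
\bibitem{BK} A. Berenstein, D. Kazhdan, \emph{Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases}, Contemp. Math. 433 (2007), 13--88.
\bibitem{BL} A. Berenstein, Y. Li, \emph{Geometric multiplicities}, arXiv:1908.11581.
\bibitem{BZ} A. Berenstein, A. Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. 143 (2001), 77--128.
\bibitem{BOR} E. Briand, R. Orellana, M. Rosas, \emph{Reduced Kronecker coefficients and counter-examples to Mulmuley's strong saturation conjecture SH}, Comput. Complexity 18 (2009), 577--600.
\bibitem{Br1} M. Brion, \emph{On orbit closures of spherical subgroups in flag varieties}, Comment. Math. Helv. 76 (2001), 263--299.
\bibitem{Br2} M. Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. 331 (2003), 13--23.
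\bibitem{BrK} M. Brion, S. Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Birkh\"auser, 2005.
\bibitem{El} J. P. Elliott, \emph{Collective motion in the nuclear shell model I}, Proc. Roy. Soc. London A 245 (1958), 128--145.
\bibitem{Fei} J. Fei, \emph{Symmetric branching via Laurent phenomenon algebras}, arXiv:2609.32425.
\bibitem{Jo} A. Joseph, \emph{A decomposition theorem for Demazure crystals}, J. Algebra 265 (2003), 562--578.
\bibitem{KM} T. Kahle, M. Micha\l ek, \emph{Obstructions to combinatorial formulas for plethysm}, Electron. J. Combin. 25 (2018).
\bibitem{Ka} M. Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. 71 (1993), 839--858.
\bibitem{Kn} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.
\bibitem{Ko} B. Kostant, \emph{A branching law for subgroups fixed by an involution and a noncompact analogue of the Borel--Weil theorem}, in: Noncommutative Harmonic Analysis, Birkh\"auser, 2004.
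\bibitem{Kr} M. Kr\"amer, \emph{Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compositio Math. 38 (1979), 129--153.
\bibitem{Ku} S. Kumar, \emph{Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture}, Invent. Math. 93 (1988), 117--130.
\bibitem{KRV} M. S. Kushwaha, K. N. Raghavan, S. Viswanath, \emph{A study of Kostant--Kumar modules via Littelmann paths}, arXiv:1905.05302.
\bibitem{LLM} V. Lakshmibai, P. Littelmann, P. Magyar, \emph{Standard monomial theory for Bott--Samelson varieties}, Compositio Math. 130 (2002), 293--318.
\bibitem{Li} P. Littelmann, \emph{Cones, crystals, and patterns}, Transform. Groups 3 (1998), 145--179.
\bibitem{ST} B. Schumann, J. Torres, \emph{A non-Levi branching rule in terms of Littelmann paths}, Proc. London Math. Soc. 117 (2018), 1077--1100.
\bibitem{Su} S. Sundaram, \emph{Tableaux in the representation theory of the classical Lie groups}, in: Invariant Theory and Tableaux, Springer, 1990, 191--225.
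\end{thebibliography}

\end{document}
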